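\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\mast}{\operatorname{mast}}

\title{A Short Disproof of the Maximum Agreement Subtree Conjecture\\ for Balanced Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordewich, Linz, Owen, St.~John, Semple, and Wicke proved that, for every $c>0$, some pair of balanced rooted binary leaf-labelled trees on $n$ leaves has no agreement subtree of size $cn^{\frac12}$ or more. We give a short proof of this theorem. The two trees are defined by one formula each, and the argument uses no induction, only two observations about three leaves. Separately, we show that the upper bound can be lowered to $n^{\frac{5}{11}}$ for infinitely many $n$, and we raise the lower bound from $n^{0.17}$ to $n^{0.22}$.
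\end{abstract}

\section{Introduction}

Two phylogenetic trees for the same species may conflict and yet become identical once some of the species are discarded. A largest tree obtained in this way is a maximum agreement subtree (MAST). The notion goes back to Finden and Gordon~\cite{FG}, and a MAST of two binary trees can be found in polynomial time~\cite{SW}.

How small a MAST can be depends on the trees considered. For two unrooted binary trees on $n$ leaves, Markin~\cite{Markin} showed that the minimum size is $\Theta(\log n)$. For two balanced rooted binary trees, Martin and Thatte~\cite{MT} proved a polynomial lower bound and conjectured that the size is always at least $n^{\frac12}$. This is the correct order of magnitude for the expected size when the labels are assigned at random, as Misra and Sullivant~\cite{MS} showed. Nevertheless, Bordewich et al.~\cite{BLOSSW} found that the conjecture fails by more than any constant factor. The purpose of this paper is to give a simpler proof of their result.

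We first fix some terminology. A \emph{phylogenetic $X$-tree} is, in this paper, a rooted tree with leaf set $X$ in which each non-leaf vertex has exactly two children. It is \emph{balanced of height $h$} if each leaf is at distance $h$ from the root, in which case $|X|=2^h$. For a non-empty set $Y$ of leaves of such a tree $\cT$, the \emph{restriction} $\cT|Y$ is formed by taking the smallest subtree containing $Y$ and suppressing each vertex with only one child. A set $Y$ of leaves common to $\cS$ and $\cT$ is an \emph{agreement set} if it is empty or there is a label-preserving isomorphism between the rooted trees $\cS|Y$ and $\cT|Y$. The largest size of an agreement set is denoted by $\mast(\cS,\cT)$.

\begin{theorem}[Bordewich et al.~\cite{BLOSSW}]\label{t:main}
For every $c>0$, there are a set $X$ and balanced phylogenetic $X$-trees $\cS$ and $\cT$ with $\mast(\cS,\cT)<cn^{\frac12}$, where $n=|X|$.
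\end{theorem}

The proof in~\cite{BLOSSW} is the only earlier one that we know of, and we keep its underlying idea: the labels are arranged in a grid whose rows are subtrees of $\cS$, whose columns are subtrees of $\cT$, and whose cells induce oppositely ordered caterpillars in the two trees. That proof has two substantial steps, and we avoid both.

The first is an induction that partitions the leaves of a balanced tree into long caterpillars \cite[Lemma~4.3 and Corollary~4.4]{BLOSSW}. We instead take \emph{all} translates of one caterpillar. These overlap, but they cover every leaf equally often, so a few extra levels at the bottom of the tree separate them. The second is an induction on pairs of subtrees of unequal heights that bounds the size of a MAST \cite[Lemma~4.5]{BLOSSW}. We instead observe that each cell met by an agreement set is the only such cell in its row or in its column.

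We also improve the known bounds on both sides. The examples in~\cite{BLOSSW} have a MAST of size $\Theta(\sqrt{n/\log n})$, and the lower bound proved there is $n^{0.17}$. The next two theorems are not used in the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:upper}
For every positive integer $r$, there are balanced phylogenetic trees $\cS$ and $\cT$ on the same $n=2^{11r}$ leaves with $\mast(\cS,\cT)\le n^{\frac{5}{11}}$.
\end{theorem}

\begin{theorem}\label{t:lower}
Any two balanced phylogenetic trees $\cS$ and $\cT$ on the same $n$ leaves satisfy $\mast(\cS,\cT)\ge n^{0.22}$.
\end{theorem}

Section~\ref{s:notation} describes balanced trees by binary words. We define the two trees in Section~\ref{s:construction} and prove Theorem~\ref{t:main} in Section~\ref{s:proof}. Section~\ref{s:upper} recovers the exact values obtained in~\cite{BLOSSW} and proves Theorem~\ref{t:upper}, and Section~\ref{s:lower} proves Theorem~\ref{t:lower}.

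\section{Notation and Preliminaries}\label{s:notation}

Logarithms are to base $2$. Binary words of equal length are added position by position modulo $2$, and juxtaposition denotes concatenation.

\paragraph{Addresses.} The binary words of length at most $h$ form a balanced tree of height $h$, in which the children of $u$ are $u0$ and $u1$. Hence any bijection from $X$ to $\{0,1\}^h$ defines a balanced phylogenetic $X$-tree. We call the word assigned to a label its \emph{address}.

\paragraph{Triples.} For distinct leaves $x,y,z$, a tree \emph{embeds} the triple $xy|z$ if $x$ and $y$ are siblings in its restriction to $\{x,y,z\}$. In a balanced tree, this happens exactly when the addresses of $x$ and $y$ have a common prefix that is not a prefix of the address of $z$. A subset of an agreement set is again an agreement set. In particular, two trees embed the same triple on any three elements of an agreement set.

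\section{The Counterexample Construction}\label{s:construction}

Let $k$ be a positive integer and let $m=2^k$. List the binary words of length $k$ as $w_1,\ldots,w_m$, and let $e_i$ be the word of length $m$ whose only $1$ is in position $i$. The label set is
\[
X=\{0,1\}^m\times\{0,1\}^m\times\{1,\ldots,m\},
\]
which has size $n=m4^m$. Give the label $(a,b,i)$ the address
\begin{equation}\label{e:addresses}
a\,(b+e_i)\,w_i\quad\text{in }\cS,
\qquad\qquad
b\,(a+e_{m+1-i})\,w_i\quad\text{in }\cT.
\end{equation}
Each rule is a bijection from $X$ to $\{0,1\}^{2m+k}$, since the last block of an address determines $i$, and the first two blocks then determine $a$ and $b$. Thus $\cS$ and $\cT$ are balanced phylogenetic $X$-trees.

We say that the label $(a,b,i)$ lies in the \emph{cell} $(a,b)$, which is in \emph{row} $a$ and \emph{column} $b$. There are $2^m$ rows and $2^m$ columns. For example, when $m=4$, the labels in the cell $(0110,1011)$ have the following addresses.
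\begin{center}
\begin{tabular}{c|c|c}
$i$ & address in $\cS$ & address in $\cT$\\ \hline
1 & \texttt{0110 0011 00} & \texttt{1011 0111 00}\\
2 & \texttt{0110 1111 01} & \texttt{1011 0100 01}\\
3 & \texttt{0110 1001 10} & \texttt{1011 0010 10}\\
4 & \texttt{0110 1010 11} & \texttt{1011 1110 11}
\end{tabular}
\end{center}
Moving away from the root, these labels branch off in increasing order of $i$ in $\cS$ and in decreasing order in $\cT$. In the language of~\cite{BLOSSW}, they form a pair of anti-caterpillars.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $Y$ be an agreement set of the trees $\cS$ and $\cT$ defined by~\eqref{e:addresses}. Call a cell \emph{occupied} if it contains an element of $Y$. The first lemma is the observation about anti-caterpillars made in \cite[Lemma~4.1]{BLOSSW}. The second uses a conflict between triples that is applied at the two roots in the proof of \cite[Lemma~4.5]{BLOSSW}; here it is applied directly to the grid.

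\begin{lemma}\label{l:cell}
Each cell contains at most two elements of $Y$.
\end{lemma}

\begin{proof}
Suppose that $Y$ contains $x=(a,b,i)$, $y=(a,b,j)$, and $z=(a,b,l)$, where $i<j<l$. The words $b+e_j$ and $b+e_l$ agree with $b$ in the first $i$ positions, while $b+e_i$ does not. So $\cS$ embeds $yz|x$. In $\cT$ the order of the three indices is reversed, so the same reasoning shows that $\cT$ embeds $xy|z$, a contradiction.
\end{proof}

\begin{lemma}\label{l:line}
Each occupied cell is the only occupied cell in its row or the only occupied cell in its column.
\end{lemma}

\begin{proof}
Otherwise, $Y$ contains labels $x=(a,b,i)$, $y=(a,b',j)$, and $z=(a',b,l)$ with $a'\ne a$ and $b'\ne b$. In $\cS$ their addresses begin with $a$, $a$, and $a'$, so $\cS$ embeds $xy|z$. In $\cT$ their addresses begin with $b$, $b'$, and $b$, so $\cT$ embeds $xz|y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
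By Lemma~\ref{l:line}, the number of occupied cells is at most the number of rows plus the number of columns, which is $2\cdot2^m$. By Lemma~\ref{l:cell}, it follows that $|Y|\le 4\cdot 2^m$. As $n=m4^m$, we obtain
\[
\mast(\cS,\cT)\le 4\cdot2^m=\frac{4}{\sqrt m}\,n^{\frac12}.
\]
This is less than $cn^{\frac12}$ once $m=2^k>16/c^2$.
\end{proof}

Since $\log n=2m+k\le 3m$, these trees have a MAST of size $O(\sqrt{n/\log n})$, the same order as in~\cite{BLOSSW}.

\section{Upper Bounds}\label{s:upper}

The extra levels in~\eqref{e:addresses} make our trees larger than those of~\cite{BLOSSW}. They can be removed by using only the translates given by a Hamming code~\cite{Hamming}. Together with a sharper count of the occupied cells, this gives the exact values of \cite[Theorem~4.6]{BLOSSW}.

\begin{theorem}[Bordewich et al.~\cite{BLOSSW}]\label{t:exact}
Let $k$ be a positive integer and let $m=2^k$. There are balanced phylogenetic trees $\cS$ and $\cT$ on the same $2^{2m-k-2}$ leaves with $\mast(\cS,\cT)=2^{m-k}$.
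\end{theorem}

\begin{proof}
Delete the last position of each of $e_1,\ldots,e_m$, so that these words have length $m-1$ and $e_m$ is zero. Let $H$ be the kernel of a linear map from $\{0,1\}^{m-1}$ to $\{0,1\}^k$ that sends $e_1,\ldots,e_{m-1}$ to the $m-1$ non-zero words. Every word of length $m-1$ is then uniquely of the form $u+e_i$ with $u\in H$ and $1\le i\le m$. In particular, $|H|=2^g$, where $g=m-k-1$. Fix a bijection $a\mapsto a^*$ from $\{0,1\}^g$ to $H$. For $a,b\in\{0,1\}^g$ and $1\le i\le m$, give the label $(a,b,i)$ the address
\[
a\,(b^*+e_i)\quad\text{in }\cS,
\qquad\qquad
b\,(a^*+e_{m+1-i})\quad\text{in }\cT.
\]
Both rules are bijections, so they define balanced trees of height $g+m-1=2m-k-2$. Lemmas~\ref{l:cell} and~\ref{l:line} hold for these trees, with the same proofs.

Let $Y$ be a non-empty agreement set, and let $\cM=\cS|Y=\cT|Y$. By Lemma~\ref{l:line}, the elements of $Y$ in an occupied cell are all the elements of $Y$ in some row or column. They are therefore exactly the elements of $Y$ below some vertex at depth $g$ in $\cS$ or in $\cT$, and hence exactly the leaves descending from some vertex at depth at most $g$ in $\cM$. A binary tree has at most $2^g$ disjoint subtrees rooted at depth at most $g$. So at most $2^g$ cells are occupied, and $|Y|\le2^{g+1}=2^{m-k}$ by Lemma~\ref{l:cell}. The labels $(a,a,i)$ with $i\in\{1,2\}$ form an agreement set of this size.
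\end{proof}

Theorem~\ref{t:upper} now follows from the familiar device of taking powers of a single example.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\cS_1,\cT_1$ be balanced phylogenetic $X_1$-trees, and let $\cS_2,\cT_2$ be balanced phylogenetic $X_2$-trees. Define a balanced tree $\cS$ on $X_1\times X_2$ by letting the address of $(x_1,x_2)$ be that of $x_1$ in $\cS_1$ followed by that of $x_2$ in $\cS_2$. Define $\cT$ from $\cT_1$ and $\cT_2$ in the same way.

Let $Y$ be an agreement set of $\cS$ and $\cT$. For each $x_1$, the set $\{x_2:(x_1,x_2)\in Y\}$ is an agreement set of $\cS_2$ and $\cT_2$. Keeping one element of $Y$ for each first coordinate that occurs shows that these first coordinates form an agreement set of $\cS_1$ and $\cT_1$. Hence
\[
\mast(\cS,\cT)\le\mast(\cS_1,\cT_1)\cdot\mast(\cS_2,\cT_2).
\]
With $k=3$, Theorem~\ref{t:exact} gives a pair of trees on $2^{11}$ leaves whose MAST has size $2^5$. Combining $r$ copies of this pair gives a pair on $2^{11r}$ leaves whose MAST has size at most $2^{5r}$.
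\end{proof}

\section{Lower Bounds}\label{s:lower}

We follow the inductive scheme of Martin and Thatte \cite[Lemma~15]{MT}, which is also used in \cite[Section~5]{BLOSSW}. Those proofs compare each of the four overlaps between the halves of the two trees with a threshold. We bound the product of two opposite overlaps, which leaves only two cases and gives a better exponent.

\begin{lemma}\label{l:lower}
Let $\cS$ and $\cT$ be balanced phylogenetic trees whose heights sum to $h$ and which have exactly $t$ labels in common. Then $\mast(\cS,\cT)^3\ge\left(\frac89\right)^ht$.
\end{lemma}

\begin{proof}
We use induction on $h$. If $t\le1$, then $\mast(\cS,\cT)=t$ and the lemma holds; this covers the case in which either tree is a single leaf. So assume that $t\ge2$, and let $\cS_L,\cS_R$ and $\cT_L,\cT_R$ be the subtrees rooted at the children of the two roots. If one of these four subtrees contains at least $\frac89t$ of the common labels, we apply the induction hypothesis to that subtree and the other tree, and are done.

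Otherwise, $\cS_L$ and $\cT_L$ contain $pt$ and $qt$ of the common labels, respectively, where $\frac19<p,q<\frac89$. Write $t_{ij}$ for the number of labels common to $\cS_i$ and $\cT_j$. Since $t_{LL}+t_{LR}=pt$, either $t_{LL}\ge pqt$ or $t_{LR}\ge p(1-q)t$. Exchanging the names of $\cT_L$ and $\cT_R$ if necessary, we may assume the former. Then $t_{RR}=t-pt-qt+t_{LL}\ge(1-p)(1-q)t$, and so
\[
\sqrt{t_{LL}\,t_{RR}}\ge t\sqrt{p(1-p)\,q(1-q)}\ge\tfrac{8}{81}\,t.
\]
Let $\mu_L=\mast(\cS_L,\cT_L)$ and $\mu_R=\mast(\cS_R,\cT_R)$. The union of an agreement set of $\cS_L$ and $\cT_L$ with one of $\cS_R$ and $\cT_R$ is an agreement set of $\cS$ and $\cT$. By the arithmetic--geometric mean inequality and the induction hypothesis,
\[
\mast(\cS,\cT)^3\ge(\mu_L+\mu_R)^3\ge8\sqrt{\mu_L^3\,\mu_R^3}
\ge8\left(\tfrac89\right)^{h-2}\sqrt{t_{LL}\,t_{RR}}\ge\left(\tfrac89\right)^ht.\qedhere
\]
\end{proof}

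\begin{proof}[Proof of Theorem~\ref{t:lower}]
Taking $t=n$ and $h=2\log n$ in Lemma~\ref{l:lower} gives $\mast(\cS,\cT)^3\ge n^{7-4\log3}$. As $\log3<1.585$, the exponent exceeds $0.66$, and the theorem follows.
\end{proof}

\end{document}
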